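\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ev}[1]{\overline{#1}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent\underline{\it #1}.}
\newcommand{\prf}{\noindent\underline{\it Proof}. }
\newcommand{\qed}{\hfill$\square$\medskip}
\begin{document}

\begin{center}
{\Large\bf A short proof of the Lax formalism\\[2mm]
for the elliptic Painlev\'e equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip8mm

\noindent
{\bf Abstract.}
The Lax pair of Noumi, Tsujimoto and Yamada is compatible if and only if the
elliptic Painlev\'e equation holds. Both implications are read off from the
poles of one odd theta function of order two. The determinant solution of the
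underlying Pad\'e problem is derived from Lagrange interpolation.

\section{Introduction}

Lax pairs for Sakai's elliptic Painlev\'e equation \cite{Sakai} were found in
\cite{Y09} and \cite{Rains}. Noumi, Tsujimoto and Yamada \cite{NTY} obtained a
particularly simple pair $L_2,L_3$ from a Pad\'e problem. They showed that its
compatibility is expressed by two factorized equations (Theorem 1 and section 5
of \cite{NTY}), and they solved the Pad\'e problem by determinants (Theorem 2
of \cite{NTY}).

Compatibility means that two three-term equations, derived from $L_2,L_3$,
coincide. In \cite{NTY}, necessity is shown by specializing the spectral
variable. For sufficiency, each equation is characterized as a curve of degree
$(3,2)$ through twelve points, and the last step is referred to \cite{Y11}; see
also \cite[section 7]{KNY}. The shortest proof known to us is that of Yamada
\cite[section 4]{Y17}, which also covers a Garnier system. It treats necessity
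separately. For sufficiency it characterizes each of the two middle
coefficients, theta functions of order 14, by holomorphy, antisymmetry and
conditions at twelve points.\footnote{Some of these conditions need correction
factors, as pointed out in a footnote in \cite[section 3]{NRY}.}

In this paper we prove the equivalence without characterizing either equation.
After a suitable normalization the two equations differ by a single function
$\Omega$, which is odd and has order two. Such a function is zero as soon as it
has no poles, and the conditions for having no poles are the Painlev\'e
equation. Thus the three lines of (\ref{eq:poles}) give necessity and
sufficiency together. The three-term equations and the cancellation of poles at
the zeros of $G$ come from \cite{NTY}, and the use of antisymmetry comes from
\cite{Y17}. A comparison of poles is used in \cite{NRY} for another purpose,
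namely to relate the Lax equation to van Diejen's operator.

For the determinant formulae, the proofs in \cite{NTY} and \cite{Noumi} use the
Frenkel--Turaev sum or Warnaar's determinant. We need only Lagrange
interpolation. This is the classical approach of Jacobi \cite{Jacobi}, whose
formula was applied to $q$-Painlev\'e equations in \cite{Ikawa} and
\cite{Nagao}.

Section \ref{sect:prob} fixes the notation and recalls the interpolation
problem. Section \ref{sect:cont} introduces $L_2,L_3$ and derives them from
that problem. The main theorem is stated in section \ref{sect:painl} and proved
in section \ref{sect:lax}; these two sections make no use of the interpolation
problem. Section \ref{sect:det} gives the determinant formulae. Only standard
facts on theta functions are assumed.

\section{Theta functions and the interpolation problem}\label{sect:prob}

In this section we collect the definitions, together with one lemma on theta
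functions.

\head{Notations}
Let $0<|p|,|q|<1$ and
\[
\theta(x)=\prod_{i\ge0}(1-p^ix)(1-p^{i+1}/x),\qquad
\theta(px)=\theta(1/x)=-\theta(x)/x.
\]
The elliptic Gamma function $\Gamma(x)=\Gamma(x;p,q)$ satisfies
$\Gamma(qx)=\theta(x)\Gamma(x)$. We put $\theta(x)_s=\Gamma(q^sx)/\Gamma(x)$,
and several arguments stand for a product. Zeros and poles of theta functions
are counted on $\C^\times/p^\Z$. Parameters are generic subject to the stated
constraints. A function written without argument is evaluated at $x$.

\head{Reflections}
A meromorphic function $\varphi$ on $\C^\times$ has {\it type} $(d,c)$, and
{\it order} $d$, if $\varphi(px)=c(-px)^{-d}\varphi(x)$. In a product the $d$'s
add and the $c$'s multiply, and $\varphi(qx)$ has type $(d,c/q^d)$. For
$d\ge1$, the holomorphic functions of type $(d,c)$ form a space of dimension
$d$. Its elements are the multiples of the products
$\theta(b_1/x,\dots,b_d/x)$ with $b_1\cdots b_d=c$, so a nonzero element has
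$d$ zeros. For $\varphi$ of type $(d,c)$ we define
\begin{equation}\label{eq:sigma}
\sigma_\kappa\varphi(x)=c^{-1}(-\kappa/x)^d\varphi(\kappa/x),
\end{equation}
which has type $(d,\kappa^d/c)$. The operation $\sigma_\kappa$ is involutive,
multiplicative, and linear on each type. It simply replaces every factor
$\theta(b/x)$ by $\theta(\kappa/(bx))$. We have
\begin{equation}\label{eq:rules}
(\sigma_\kappa\varphi)(qx)=\sigma_{\kappa/q}\varphi(x),\qquad
\sigma_\kappa[\varphi(qx)]=\sigma_{q\kappa}\varphi(x),
\end{equation}
and
\begin{equation}\label{eq:two}
\sigma_\kappa\varphi(x)=\varphi(cx/\kappa)\quad
\mbox{if $\varphi$ is holomorphic of type $(2,c)$}.
\end{equation}

\begin{lemma}\label{lem:odd}
Let $\varphi$ be holomorphic of type $(2d,\kappa^d)$ with
$\sigma_\kappa\varphi=-\varphi$. Then $\varphi$ vanishes at the four zeros of
$\theta(\kappa/x^2)$. In particular, $\varphi=0$ if $d=1$.
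\end{lemma}

\prf
These zeros are given by $x^2=\kappa$ and $x^2=\kappa/p$. There $\kappa/x$
equals $x$ or $px$, so (\ref{eq:sigma}) gives
$\sigma_\kappa\varphi(x)=\varphi(x)$.\qed

\head{Parameters and variables}
Take $k,\kappa_2,\xi_1,\dots,\xi_8$ with $k^2\kappa_2^2=q\xi_1\cdots\xi_8$, and
write $\varphi^*=\sigma_k\varphi$. As in \cite{NTY}, the variables
$f,g\in{\mathbb P}^1$ parametrize the nonzero holomorphic functions of types
$(2,k)$ and $(2,\kappa_2)$ up to scalars:
\[
F=f\,\theta\Big(\frac{c_1}x,\frac{k}{c_1x}\Big)
-\theta\Big(\frac{c_2}x,\frac{k}{c_2x}\Big),\qquad
G=g\,\theta\Big(\frac{c_3}x,\frac{\kappa_2}{c_3x}\Big)
-\theta\Big(\frac{c_4}x,\frac{\kappa_2}{c_4x}\Big).
\]
The constants $c_i$ only fix the coordinates. We put
\[
P=\prod_{i=1}^8\theta(\xi_i/x),\qquad \Phi=x^{-1}\theta(k/x^2)F.
\]
These have types $(8,k^2\kappa_2^2/q)$ and $(6,k^3)$, and
\[
G^*=G(\kappa_2x/k),\qquad
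P^*=\prod_{i=1}^8\theta\Big(\frac{k}{\xi_ix}\Big),\qquad \Phi^*=-\Phi.
\]

\head{Pad\'e problem}
Let $m,n\ge0$ be integers, $N=m+n$ and $a_1\cdots a_6=k^3$. The points
$x_s=q^{-s}$ $(0\le s\le N)$ are called the nodes. Put
\[
\gamma_a=\frac{\Gamma(a/x)}{\Gamma(k/(ax))},\quad
\br a=\theta\Big(\frac ax,\frac k{qax}\Big),\quad
e_l(a)=\frac{\gamma_{q^la}}{\gamma_a}=\br a\br{qa}\cdots\br{q^{l-1}a},
\]
and note that $\gamma_{k/a}=1/\gamma_a$. With $T_a:a\mapsto qa$, define
\[
Y=\prod_{i=1}^6\frac{\gamma_{a_i}(x)}{\gamma_{a_i}(1)},\qquad
\phi_j=\frac{T_{a_2}^{-j}T_{a_4}^jY}{Y},\qquad
\chi_j=\frac{Y}{T_{a_1}^jT_{a_3}^{-j}Y}.
\]
The problem of \cite{NTY} asks for $U=\sum_{j=0}^nu_j\phi_j$ and
$V=\sum_{j=0}^mv_j\chi_j$ such that
\begin{equation}\label{eq:pade}
V(x_s)=Y_sU(x_s)\quad(0\le s\le N),\qquad
Y_s=Y(x_s)=\prod_{i=1}^6\frac{\theta(a_i)_s}{\theta(k/a_i)_s}.
\end{equation}
It corresponds to the parameters
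\begin{equation}\label{eq:8pt}
\kappa_2=\frac{k^2}{a_1},\qquad
(\xi_1,\dots,\xi_8)=
\Big(\frac kq,\,kq^N,\,\frac k{a_1q^m},\,\frac{a_2}{q^n},\,a_3,a_4,a_5,a_6\Big).
\end{equation}

Let $S_l$ be the span of the products of $l$ functions $\br a$. The multiples
of the $\br a$ make up a two-dimensional space, so $S_l$ is a space of binary
forms of degree $l$. It has dimension $l+1$, and a nonzero element vanishes at
no more than $l$ nodes. Up to constants, $\phi_j=e_j(a_4)/e_j(k/a_2)$ and
$\chi_j=e_j(k/a_3)/e_j(a_1)$. The $\phi_j$ are independent, because $\phi_j$
vanishes at $q^ra_4$ for $0\le r<j$ but not for $r=j$, and the same holds for
the $\chi_j$ at $q^rk/a_3$. Hence the unknown functions range over
\begin{equation}\label{eq:spaces}
U\in S_n/e_n(k/a_2),\qquad V\in S_m/e_m(a_1).
\end{equation}

The system (\ref{eq:pade}) has $N+1$ equations and $N+2$ unknowns. In a nonzero
solution neither $U$ nor $V$ is zero, for otherwise both would vanish at all
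nodes. The solution is unique up to a scalar. It suffices to see this for
$a_5=q^{-n}$, where $Y_s=0$ exactly for $s>n$. Then $V$ is fixed up to a scalar
by its zeros at $m$ nodes, and $U$ is fixed by its values at the other $n+1$
nodes.

\section{Contiguity relations}\label{sect:cont}

In this section we introduce the Lax pair and check that it is satisfied by the
interpolants.

\head{The time shift}
A bar denotes the value at the next time, under
\[
T:(k,\kappa_2,\xi_i)\mapsto(qk,q^3\kappa_2,q\xi_i).
\]
For the Pad\'e problem this shift sends $(k,a_1,a_2,a_3,\dots,a_6,m,n)$ to
$(qk,a_1/q,a_2,qa_3,\dots,qa_6,m+1,n-1)$. The bar acts on a function but not on
its argument, and $*$ always means $\sigma_k$ with the unshifted $k$. We write
$H=\ev G$. Then, by (\ref{eq:rules}),
\begin{equation}\label{eq:shift}
\ev P(qx)=P,\quad T(P^*)=P^*,\quad T(G^*)=H^*(x/q),\quad
[\ev\Phi(qx)]^*=-\ev\Phi.
\end{equation}

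\head{The Lax pair}
With nonzero constants $C_0,C_1$, consider
\begin{align}
L_2:&\quad G^*P\,\psi(x)-GP^*\,\psi(x/q)=C_0\Phi\,\ev\psi(x),\label{eq:L2}\\
L_3:&\quad G^*(qx)\,\ev\psi(x)-G\,\ev\psi(qx)=C_1\ev\Phi(qx)\,\psi(x).
\label{eq:L3}
\end{align}
This is the pair of \cite{NTY} in another gauge. Indeed, let $a_1=k^2/\kappa_2$
and $\gamma=\gamma_{a_1}/\gamma_{k/q}$, so that
\[
\frac{\gamma(x/q)}{\gamma(x)}=
\frac{\theta(\frac{a_1}x,\frac qx)}{\theta(\frac k{a_1x},\frac k{qx})},\qquad
\frac{\gamma(x)}{\ev\gamma(x)}=
\theta\Big(\frac{a_1}{qx},\frac k{a_1x},\frac{kq}{a_1x},\frac k{qx}\Big).
\]
For $y=\gamma\psi$ the equations become
\begin{align*}
\frac{G^*P\,y(x)}{\theta(\frac k{a_1x},\frac k{qx})}
-\frac{GP^*\,y(x/q)}{\theta(\frac{a_1}x,\frac qx)}
&=C_0\Phi\,\theta\big(\tfrac{a_1}{qx},\tfrac{kq}{a_1x}\big)\ev y(x),\\
G^*(qx)\theta\big(\tfrac k{qx},\tfrac{kq}{a_1x}\big)\ev y(x)
-G\,\theta\big(\tfrac1x,\tfrac{a_1}{q^2x}\big)\ev y(qx)
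&=\frac{C_1\ev\Phi(qx)\,y(x)}{\theta(\frac k{a_1x},\frac{a_1}{qx})},
\end{align*}
which are those of \cite[Proposition 1]{NTY}, our $C_1$ being $q$ times theirs.

\begin{prop}\label{prop:cont}
Let $n\ge1$ and take the parameters {\rm(\ref{eq:8pt})}. For suitable
$f,g,\ev f,C_0,C_1$, both $\psi=V/\gamma$ and $\psi=YU/\gamma$ satisfy $L_2$
and $L_3$.
\end{prop}

\prf
We follow the Casorati determinant method of \cite{NTY}, with denominators
cleared. Put $\theta_i=\theta(\xi_i/x)$, $\gamma_i=\gamma_{\xi_i}$,
$A=\theta_3$ and $B=\theta_4\cdots\theta_8$. By (\ref{eq:spaces}),
\[
V/\gamma=\gamma_1\gamma_3\,v,\qquad
YU/\gamma=\gamma_1\gamma_4\cdots\gamma_8\,u
\]
with nonzero $v\in S_m$, $u\in S_n$. We have $v^*=v(x/q)$ and
$\ev v^{\,*}=\ev v$, the same for $u$, and
\begin{equation}\label{eq:gamma}
\gamma_i(x/q)=\frac{\theta_i}{\theta_i^*}\gamma_i,\qquad
\ev\gamma_i=\theta_i\gamma_i,\qquad
\ev\gamma_i(qx)=\theta_i^*(qx)\gamma_i.
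\end{equation}
Define
\[
W=A\ev vu-B\ev uv,\qquad Z=A^*Bvu^*-AB^*v^*u.
\]
Then $W^*=A^*\ev vu^*-B^*\ev uv^*$ and
$\ev Z(qx)=A^*(qx)B\,\ev v(qx)\ev u-AB^*(qx)\,\ev v\,\ev u(qx)$. Expanding the
left hand sides, we find
\begin{equation}\label{eq:bilinear}
W^*Bv-WB^*v^*=Z\ev v,\qquad
W^*(qx)A\ev v-WA^*(qx)\ev v(qx)=\ev Z(qx)v.
\end{equation}
Insert the factorizations of Lemma \ref{lem:WZ} below. Divide the first
identity by $\lambda\nu$ and the second by $\lambda\ev\nu(qx)$, using
$\nu^*=\nu$ and
\[
\nu(qx)\theta_2(qx)=\theta_1\ev\nu(qx),\qquad
\nu\theta_2^*=\theta_1^*(qx)\ev\nu(qx).
\]
By (\ref{eq:gamma}), the results are $L_2$ and $L_3$ for
$\psi=\gamma_1\gamma_3v$, with $C_0=\mu/\lambda$ and $C_1=\ev\mu/\lambda$.
Exchanging $(A,v)$ with $(B,u)$ only changes the signs of $W$ and $Z$, which
gives the other solution.\qed

\begin{lemma}\label{lem:WZ}
Put $\nu=\prod_{s=0}^{N-1}\theta(x_s/x,k/(x_sx))$. Then
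$W=\lambda\nu\theta_2^*G$ and $Z=\mu\nu\Phi$ for some $f,g$ and nonzero
constants $\lambda,\mu$.
\end{lemma}

\prf
Let $\Psi=(\gamma_3v,\gamma_4\cdots\gamma_8u)$. By (\ref{eq:gamma}), the
functions $W$, $W^*$, $Z$ equal $\det[\ev\Psi,\Psi]$,
$\det[\ev\Psi,\Psi(x/q)]$, $\det[\Psi,\Psi(x/q)]$, up to factors that are
finite and nonzero at the nodes. By (\ref{eq:pade}), $\Psi$ and $\ev\Psi$ are
multiples of $(1,1)$ at every node. So $W$ vanishes at $x_0,\dots,x_N$, while
$W^*$ and $Z=-Z^*$ vanish at $x_0,\dots,x_{N-1}$. Since
$\theta_2^*=\theta(x_N/x)$, the quotients $W/(\nu\theta_2^*)$ and $Z/\nu$ are
holomorphic. The types of $W$ and $Z$ are $(2N+3,k^Nq^{-N}\kappa_2)$ and
$(2N+6,k^{N+3})$, so the quotients have types $(2,\kappa_2)$ and $(6,k^3)$.
Lemma \ref{lem:odd}, applied to $Z/\nu$, now gives the stated forms.

On the orbit $\xi_5q^\Z$, the first term of $Z$ has one zero more than the
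second. Hence $Z\ne0$, and $W\neq0$ follows from (\ref{eq:bilinear}).\qed

\section{The elliptic Painlev\'e equation}\label{sect:painl}

In this section and the next, $f,g,C_0,C_1$ are arbitrary sequences in time,
and $w=C_0C_1$. The elliptic Painlev\'e equation, in the form found in
\cite{NTY}, is
\begin{align}
\frac{F(x)\,\ev F(qx)}{F(kx/\kappa_2)\,\ev F(kx/\kappa_2)}
&=\prod_{i=1}^8\frac{\theta(\xi_i/x)}{\theta(\kappa_2/(\xi_ix))}
&&\mbox{for } G(x)=0,\label{eq:fev}\\
\frac{G(x)\,H(qx)}{G(q\kappa_2x/k)\,H(q^3\kappa_2x/k)}
&=\prod_{i=1}^8\frac{\theta(\xi_i/x)}{\theta(k/(q\xi_ix))}
&&\mbox{for } \ev F(qx)=0.\label{eq:gev}
\end{align}
It is accompanied by the normalization
\begin{equation}\label{eq:w}
w=\frac{G^*(x)G^*(qx)P(x)}{\Phi(x)\ev\Phi(qx)}\qquad\mbox{at a zero $x$ of $G$}.
\end{equation}

Elimination from $L_2,L_3$ gives an equation $L_1$ for
$\psi(x/q),\psi(x),\psi(qx)$ and an equation $L_1'$ for
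$\ev\psi(x/q),\ev\psi(x),\ev\psi(qx)$. As in \cite{NTY} and \cite{Y17}, the
pair is {\it compatible} if $L_1'$ is the same equation as $T(L_1)$ at every
time. As in \cite{NTY}, the variables are taken to be generic. Precisely, we
assume that at every time the product
\begin{equation}\label{eq:generic}
G\,G^*\,H\,H^*\,\ev\Phi(x)\,\ev\Phi(qx)
\end{equation}
has only simple zeros, and that no factor of (\ref{eq:fev}), (\ref{eq:gev})
vanishes at the points where these equations are imposed.

\begin{thm}\label{thm:main}
The pair $L_2,L_3$ is compatible if and only if {\rm(\ref{eq:fev})},
{\rm(\ref{eq:gev})} and {\rm(\ref{eq:w})} hold at every time.
\end{thm}

The proof is given in section \ref{sect:lax}. To prepare it, we restate the
three equations in terms of the holomorphic functions
\begin{align*}
D&=G^*(x)G^*(qx)P(x)-w\,\Phi(x)\ev\Phi(qx),\\
E&=G^*(qx)H^*(x)P(x)-G(x)H(qx)P^*(qx).
\end{align*}

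\begin{lemma}\label{lem:DE}
{\rm(i)} $D$ vanishes at both zeros of $G$ if and only if
{\rm(\ref{eq:fev})} and {\rm(\ref{eq:w})} hold.
{\rm(ii)} $E$ vanishes at all zeros of $\ev\Phi(qx)$ if and only if
{\rm(\ref{eq:gev})} holds.
\end{lemma}

\prf
(i) Write $G=c\,\theta(z/x,z'/x)$ with $zz'=\kappa_2$, and put
$K=P/(F\,\ev F(qx))$. Since
$G^*(z)G^*(qz)=c^2\theta(\frac k{z^2},\frac k{qz^2},
\frac k{\kappa_2},\frac k{q\kappa_2})$, the equation $D(z)=0$ reads
\[
w=qc^2\,\theta\Big(\frac k{\kappa_2},\frac k{q\kappa_2}\Big)\,z^2K(z),
\]
and likewise for $z'$. So $D(z)=D(z')=0$ means that (\ref{eq:w}) holds and
$z^2K(z)=z'^2K(z')$. As $K$ has type $(4,\kappa_2^2)$, the last equation is
$K(z)=\sigma_{\kappa_2}K(z)$. By (\ref{eq:two}) this is (\ref{eq:fev}).

(ii) Both terms of $E$ have type $(12,(k/q)^6)$, and by (\ref{eq:rules}) they
are exchanged by $\sigma_{k/q}$. By Lemma \ref{lem:odd}, $E$ always vanishes at
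the zeros of $\theta(k/(qx^2))$. The other zeros of $\ev\Phi(qx)$ are those of
$\ev F(qx)$, and there $E=0$ is (\ref{eq:gev}).\qed

\head{Remark on genericity}
Our assumption holds for the solution with generic initial values. By the
symmetries just used, each of (\ref{eq:fev}), (\ref{eq:gev}) gives the same
equation at its two points. For generic $g$, the first is an invertible
fractional linear relation between $f$ and $\ev f$. For generic $\ev f$, the
second is such a relation between $g$ and $\ev g$. Hence any two neighbours in
the sequence $f,g,\ev f,\ev g,\dots$ form a generic pair. This settles every
condition except that $GG^*$ and $HH^*$ have no common zero. If they had one
for all $\ev f$, with $g$ fixed, then $\ev g$ would be independent of $\ev f$,
and (\ref{eq:gev}) would hold for all $x$. But its right hand side has eight
zeros and its left hand side at most four.

\section{Compatibility of the Lax pair}\label{sect:lax}

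In this section we write down the two three-term equations and prove Theorem
\ref{thm:main}.

Divide $L_2(x)$ by $G\Phi$ and $L_2(qx)$ by $G^*(qx)\Phi(qx)$, subtract, and
eliminate $\ev\psi(x)/G-\ev\psi(qx)/G^*(qx)$ by $L_3$. This gives
\begin{gather*}
L_1:\quad\frac{P(qx)}{\Phi(qx)}\psi(qx)+\frac{P^*}{\Phi}\psi(x/q)=R\,\psi(x),\\
R=\frac{G^*P}{G\Phi}+\frac{G(qx)P^*(qx)}{G^*(qx)\Phi(qx)}
-\frac{w\,\ev\Phi(qx)}{G\,G^*(qx)}.
\end{gather*}
Next multiply $L_3(x)$ by $P/(G\ev\Phi(qx))$ and $L_3(x/q)$ by
$P^*/(G^*\ev\Phi)$, subtract, and eliminate $P\psi(x)/G-P^*\psi(x/q)/G^*$ by
$L_2$. This gives
\begin{gather*}
L_1':\quad\frac{P}{\ev\Phi(qx)}\ev\psi(qx)+\frac{P^*}{\ev\Phi}\ev\psi(x/q)
=R'\,\ev\psi(x),\\
R'=\frac{G^*(qx)P}{G\,\ev\Phi(qx)}+\frac{G(x/q)P^*}{G^*\ev\Phi}
-\frac{w\,\Phi}{GG^*}.
\end{gather*}
By (\ref{eq:shift}), $T(L_1)$ and $L_1'$ have the same left hand side. So
compatibility means that $\Omega=R'-\ev R$ is zero at every time.

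\medskip
\noindent\underline{\it Proof of Theorem \ref{thm:main}}.
Put
\[
\alpha=\frac{G^*(qx)P}{G\,\ev\Phi(qx)},\qquad
\beta=\frac{H(qx)P^*(qx)}{H^*\,\ev\Phi(qx)}.
\]
By (\ref{eq:rules}) and (\ref{eq:shift}),
\[
\alpha^*=-\frac{G(x/q)P^*}{G^*\ev\Phi},\qquad
\beta^*=-\frac{H^*(x/q)P(x/q)}{H\,\ev\Phi},
\]
and therefore
\begin{equation}\label{eq:Omega}
\Omega=\Big(\alpha-\alpha^*-\frac{w\,\Phi}{GG^*}\Big)
-\Big(\beta-\beta^*-\frac{\ev w\,\ev{\ev\Phi}(qx)}{HH^*}\Big).
\end{equation}
All six terms have type $(2,k)$. For $\alpha$ and $\beta$ this follows by
dividing the type $(12,k^6/q^6)$ of the two terms of $E$ by the type
$(10,k^5/q^6)$ of $GH^*\ev\Phi(qx)$. The numerators $\Phi$ and
$\ev{\ev\Phi}(qx)$ are $x^{-1}\theta(k/x^2)$ times a holomorphic function of
type $(2,k)$. They thus have type $(6,k^3)$ and change sign under $*$, while
$GG^*$ and $HH^*$ have type $(4,k^2)$ and are invariant. In particular
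$\Omega^*=-\Omega$, and Lemma \ref{lem:odd} shows that
\begin{center}
$\Omega=0$ if and only if $\Omega$ has no poles.
\end{center}

The only possible poles are the simple zeros of (\ref{eq:generic}). Since
$\Omega^*=-\Omega$, it suffices to examine the zeros of $G$, $\ev\Phi(qx)$ and
$H$. At each of them only two terms of (\ref{eq:Omega}) can be singular, and
their sums are
\begin{equation}\label{eq:poles}
\begin{aligned}
G=0&:&\quad \alpha-\frac{w\,\Phi}{GG^*}&=\frac{D}{GG^*\ev\Phi(qx)},\\
\ev\Phi(qx)=0&:&\quad \alpha-\beta&=\frac{E}{GH^*\ev\Phi(qx)},\\
H=0&:&\quad \beta^*+\frac{\ev w\,\ev{\ev\Phi}(qx)}{HH^*}
&=-\frac{\ev D}{HH^*\ev\Phi}.
\end{aligned}
\end{equation}
By Lemma \ref{lem:DE}, the first line gives no pole exactly when
(\ref{eq:fev}) and (\ref{eq:w}) hold, and the second exactly when
(\ref{eq:gev}) holds. The third line is the first condition at the next
time.\qed

\head{Remark on solutions}
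Compatibility can also be expressed through solutions. If $L_2,L_3$ and their
shifts have a meromorphic solution with $\ev\psi\ne0$, then
$\Omega\ev\psi=0$, and so $\Omega=0$. Conversely, suppose that the pair is
compatible and that $\psi$ solves $L_1$. Define $\ev\psi$ by $L_2$. The
derivation of $L_1$, read backwards, gives $L_3$. Hence $\ev\psi$ solves
$L_1'=T(L_1)$, and the step can be repeated.

In particular, $\Omega=0$ for the values of $f,g$ in Proposition
\ref{prop:cont} when $n\ge2$. These values therefore satisfy (\ref{eq:fev}),
(\ref{eq:gev}) whenever they meet the genericity assumption. As in \cite{NTY},
we do not verify that assumption for these special values.

\section{Determinant formulae}\label{sect:det}

In this section we solve (\ref{eq:pade}) in terms of the terminating series
\[
{}_{12}V_{11}(b_0;b_1,\dots,b_7;q)=\sum_{s\ge0}
\frac{\theta(b_0q^{2s})}{\theta(b_0)}
\prod_{j=0}^7\frac{\theta(b_j)_s}{\theta(qb_0/b_j)_s}\,q^s,
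\qquad b_1=q^{-N}.
\]

\begin{thm}\label{thm:det}
Up to nonzero constant factors, $U$ and $V$ are equal to
\[
\begin{vmatrix}
m^U_{0,0}&\cdots&m^U_{0,n}\\ \vdots&&\vdots\\
m^U_{n-1,0}&\cdots&m^U_{n-1,n}\\ \phi_0(x)&\cdots&\phi_n(x)
\end{vmatrix}
\qquad\mbox{and}\qquad
\begin{vmatrix}
m^V_{0,0}&\cdots&m^V_{0,m}\\ \vdots&&\vdots\\
m^V_{m-1,0}&\cdots&m^V_{m-1,m}\\ \chi_0(x)&\cdots&\chi_m(x)
\end{vmatrix}
\]
respectively, where
\begin{align*}
m^U_{ij}&={}_{12}V_{11}\big(\tfrac kq;q^{-N},q^{N-1-i}a_1,q^{-j}a_2,
q^ia_3,q^ja_4,a_5,a_6;q\big),\\
m^V_{ij}&={}_{12}V_{11}\big(\tfrac kq;q^{-N},q^{-j}\tfrac k{a_1},
q^{N-1-i}\tfrac k{a_2},q^j\tfrac k{a_3},q^i\tfrac k{a_4},
\tfrac k{a_5},\tfrac k{a_6};q\big).
\end{align*}
\end{thm}

\prf
We treat $U$ first, and may assume $n\ge1$. Every $h\in S_{N-1}$ satisfies
Lagrange's formula
\[
h(x)=\sum_{s<N}h(x_s)\prod_{r<N,\ r\ne s}\frac{\br{x_r}(x)}{\br{x_r}(x_s)},
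\]
because both sides lie in $S_{N-1}$ and agree at $N$ nodes. Putting $x=x_N$ and
using $x\br a(x)=-a\br x(a)$, we obtain
\begin{equation}\label{eq:lagrange}
\sum_{s=0}^N\omega_sh(x_s)=0,\qquad
\frac1{\omega_s}=x_s\prod_{0\le r\le N,\ r\ne s}\br{x_r}(x_s).
\end{equation}
Since $\br{x_r}(x_s)=\theta(q^{s-r},kq^{r+s-1})$, the weights satisfy
\[
\frac{\omega_s}{\omega_0}=q^s\,\frac{\theta(kq^{2s-1})}{\theta(k/q)}\,
\frac{\theta(k/q,q^{-N})_s}{\theta(q,kq^N)_s}.
\]
For $0\le i<n$ let $h_i=T_{a_1}^{N-1-i}T_{a_3}^iY/Y$, a constant multiple of
$e_{N-1-i}(a_1)e_i(a_3)$. Then
$h_i\phi_jY=T_{a_1}^{N-1-i}T_{a_2}^{-j}T_{a_3}^iT_{a_4}^jY$, so the definition
of the series gives
\begin{equation}\label{eq:moment}
\omega_0\,m^U_{ij}=\sum_{s=0}^N\omega_sh_i(x_s)\,Y_s\phi_j(x_s).
\end{equation}

Consider the $n$ linear forms $z\mapsto\sum_s\omega_sh_i(x_s)z_s$ on
$\C^{N+1}$. They are independent. Indeed, $h_i$ vanishes at $q^ra_3$ for
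$0\le r<i$ but not for $r=i$, and a nonzero element of $S_{N-1}$ cannot vanish
at all nodes. As $e_m(a_1)$ divides $h_i$, we have $h_iV\in S_{N-1}$ for every
$V$ in (\ref{eq:spaces}). By (\ref{eq:lagrange}), the forms annihilate the
vectors $(V(x_s))_s$. These vectors fill a space of dimension $m+1=N+1-n$,
which is therefore the whole common kernel.

By (\ref{eq:moment}), a function $U=\sum_ju_j\phi_j$ thus belongs to a solution
of (\ref{eq:pade}) if and only if $\sum_jm^U_{ij}u_j=0$ for $0\le i<n$. By
uniqueness this system has rank $n$, and Cramer's rule gives the formula for
$U$. Finally, the substitution
\[
(m,n,a_1,\dots,a_6)\mapsto
\big(n,m,\tfrac k{a_2},\tfrac k{a_1},\tfrac k{a_4},\tfrac k{a_3},
\tfrac k{a_5},\tfrac k{a_6}\big)
\]
sends $Y$ to $1/Y$, exchanges $\phi_j$ with $\chi_j$, and sends $m^U_{ij}$ to
$m^V_{ij}$. This gives the formula for $V$.\qed

\begin{thebibliography}{99}
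\bibitem{Ikawa}
Y.~Ikawa,
{\it Hypergeometric solutions for the $q$-Painlev\'e equation of type
$E_6^{(1)}$ by Pad\'e method}, arXiv:1207.6446.

\bibitem{Jacobi}
C.~G.~J.~Jacobi,
{\it \"Uber die Darstellung einer Reihe gegebner Werthe durch eine gebrochne
rationale Function}, J. Reine Angew. Math. {\bf 30} (1846) 127--156.

\bibitem{KNY}
K.~Kajiwara, M.~Noumi and Y.~Yamada,
{\it Geometric aspects of Painlev\'e equations},
J. Phys. {\bf A50} (2017) 073001, arXiv:1509.08186.

\bibitem{Nagao}
H.~Nagao,
{\it The Pad\'e interpolation method applied to $q$-Painlev\'e equations},
arXiv:1409.3932.

\bibitem{Noumi}
M.~Noumi,
{\it Pad\'e interpolation and hypergeometric series}, arXiv:1503.02147.

\bibitem{NRY}
M.~Noumi, S.~Ruijsenaars and Y.~Yamada,
{\it The elliptic Painlev\'e Lax equation vs.\ van Diejen's 8-coupling elliptic
Hamiltonian}, SIGMA {\bf 16} (2020) 063, arXiv:1903.09738.

\bibitem{NTY}
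M.~Noumi, S.~Tsujimoto and Y.~Yamada,
{\it Pad\'e interpolation for elliptic Painlev\'e equation},
in: Symmetries, Integrable Systems and Representations, Springer (2013)
463--482, arXiv:1204.0294.

\bibitem{Rains}
E.~M.~Rains,
{\it An isomonodromy interpretation of the hypergeometric solution of the
elliptic Painlev\'e equation (and generalizations)},
SIGMA {\bf 7} (2011) 088.

\bibitem{Sakai}
H.~Sakai,
{\it Rational surfaces associated with affine root systems and geometry of the
Painlev\'e equations}, Commun. Math. Phys. {\bf 220} (2001) 165--229.

\bibitem{Y09}
Y.~Yamada,
{\it A Lax formalism for the elliptic difference Painlev\'e equation},
SIGMA {\bf 5} (2009) 042.

\bibitem{Y11}
Y.~Yamada,
{\it Lax formalism for $q$-Painlev\'e equations with affine Weyl group symmetry
of type $E_n^{(1)}$}, IMRN (2011) 3823--3838.

\bibitem{Y17}
Y.~Yamada,
{\it An elliptic Garnier system from interpolation},
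SIGMA {\bf 13} (2017) 069, arXiv:1706.05155.
\end{thebibliography}
\end{document}
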